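\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\title{A short proof of the geometric\\ tame--wild theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\matr}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\un}{\underline{n}}
\newcommand{\ul}{\underline{l}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\maketitle

\begin{abstract}
Sergeichuk proved that the indecomposable canonical matrices of a linear matrix problem either form finitely many points and straight lines in every size, or contain a plane that carries the problem of simultaneous similarity. We give a shorter proof of the complete statement, including the count of intersection points of the lines. The elimination procedure and the three wild cases of the original proof are replaced by one relation between the rows of a polynomial matrix. Weierstrass division turns this relation into the five subspace problem.
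\end{abstract}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic with a fixed linear order $\prec$. We write $[S,K]=SK-KS$, and $J_m(a)$ is the upper triangular Jordan block.

Our aim is to reprove the main theorem of \cite{ser}. In Section \ref{s1} we recall the algorithm that defines canonical matrices and prove a lemma on changing their sizes. In Section \ref{s2} we state the theorem, compare our argument with the earlier ones, and give the proof. Apart from linear algebra, it uses Nakayama's lemma, Weierstrass division, and the description of irreducible closed subsets of the affine plane.

\section{Belitski\u\i's algorithm}\label{s1}

\subsection{Introduction}

Canonical matrices are the output of an algorithm due to Belitski\u\i\ \cite{bel}, which we take in the form given in \cite[Sect.~1.4]{ser} and \cite[Sect.~2]{bs}. We only need to recognize canonical matrices, so we use the algorithm as a test: a matrix is canonical if no step changes it.

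Sections \ref{s1.2} and \ref{s1.3} contain nothing new, but we justify the properties that will be used. In Section \ref{s1.4} we show that one may change the sizes of strips, and some of the Jordan structure, without disturbing the test.

\subsection{Linear matrix problems and Weyr matrices}\label{s1.2}

A \emph{linear matrix problem} is a pair $(\varGamma,\cM)$. Here $\varGamma\subset k^{t\times t}$ is a unital algebra of upper triangular matrices that contains the diagonal part of each of its elements, and $\cM\subset k^{t\times t}$ is a $\varGamma$-bimodule. Write $i\sim j$ if the $i$th and $j$th diagonal entries agree in all matrices of $\varGamma$. Both $\varGamma$ and $\cM$ are given by linear equations, each involving the entries from only one pair of $\sim$-classes.

A \emph{step-sequence} is a sequence $\un=(n_1,\dots,n_t)$ of nonnegative integers with $n_i=n_j$ for $i\sim j$. Imposing the same equations on blocks of sizes $n_i\times n_j$, we get an algebra $\varGamma_{\un}$ and a bimodule $\cM_{\un}$. The problem is to classify the matrices $K\in\cM_{\un}$ under conjugation by invertible elements of $\varGamma_{\un}$. A matrix of nonzero size is \emph{indecomposable} if it is not conjugate to a blockwise direct sum $[K'_{ij}\oplus K''_{ij}]$ of two smaller ones.

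The blocks of any partition are ordered by horizontal strips from the bottom up, and from left to right within a strip. Empty strips are ignored. The position $(i,j)$ is \emph{free} if some matrix of $\cM$ has its first nonzero entry there, and \emph{dependent} otherwise. The free blocks of $K\in\cM_{\un}$ are arbitrary. Each dependent block is a fixed linear combination of preceding free blocks from the same pair of classes. Parts of free or dependent blocks are also called free or dependent.

The $i$th vector of a Jordan chain, counted from the eigenvector, has \emph{level} $i$. Order a Jordan basis of an operator by increasing eigenvalue, then by increasing level, then by decreasing length of the chain. The matrix $W$ of the operator in this basis is a \emph{Weyr matrix}. Vectors with the same eigenvalue, level and length form a \emph{strip}. Two strips are \emph{linked} if they have the same eigenvalue and length.

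A matrix $S$ commuting with $W$ preserves the kernels and images of all powers of $W-aI$. So it sends a vector of level $i$ in a chain of length $p$ to a combination of vectors with the same eigenvalue whose levels $i'$ and lengths $p'$ satisfy
\begin{equation}\label{weyr}
i'\le i,\qquad p'-i'\ge p-i.
\end{equation}
Hence $S$ is upper block triangular, and $SW=WS$ shows that its diagonal blocks in linked strips are equal. Conversely, every block diagonal matrix with equal linked blocks commutes with $W$. The pairs $(S',S'')$ with $S'\matr0I00=\matr0I00S''$ have the same two properties, if we divide the rows and columns as displayed and link the two strips through $I$.

\subsection{Algorithm}\label{s1.3}

Let $K\in\cM_{\un}$. A \emph{state} of the algorithm consists of
\begin{itemize}
\item a partition into strips, the same for rows and columns;
\item a division of the strips into \emph{classes} of \emph{linked} strips of equal size;
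\item a union $D$ of blocks, the \emph{reduced part}.
\end{itemize}
At the start the strips are given by $\un$, the classes by $\sim$, and $D$ is empty. In every state
\begin{equation}\label{alg}
\Lambda_D:=\{S\in\varGamma_{\un}\mid [S,K]\text{ is zero on }D\}=\Delta\oplus R,
\end{equation}
where $\Delta$ is the algebra of all block diagonal matrices with equal linked blocks, and $R$ consists of strictly upper block triangular matrices.

The first block $\beta$ outside $D$ is the next \emph{box}. It \emph{admits additions} if $[S,K]_\beta\ne0$ for some $S\in R$, and then the algorithm makes $K_\beta$ zero. Otherwise the algorithm brings $K_\beta$ to \emph{normal form}. This is a Weyr matrix if the two strips through $\beta$ are linked, and $\matr0I00$ if they are not. Then $\beta$ joins $D$, and the subdivisions and links given by the normal form are carried over to all linked strips. The matrix $K$ is \emph{canonical} if no step changes it. (In \cite{ser}, blocks that cannot be changed are skipped. Treating them as boxes makes no difference.)

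Let us check that \eqref{alg} persists. With each block, $D$ contains all blocks below it and to its left. For $S=S_0+S_1\in\Delta\oplus R$ we have
\[
[S,K]_\beta=S_0'K_\beta-K_\beta S_0''+[S_1,K]_\beta ,
\]
where $S_0'$ and $S_0''$ are diagonal blocks of $S_0$, and the last term involves only entries of $K$ in $D$. If $\beta$ admits additions and $K_\beta=0$, then the new condition $[S,K]_\beta=0$ restricts only $R$. If $\beta$ admits none, it restricts only $\Delta$, and Section \ref{s1.2} applies. We also see that the state, its algebra, and the presence of additions to the next box depend only on the entries of $K$ in $D$.

\begin{definition}
A box is \emph{essential} if it is free and admits no additions. A state is \emph{local} if it has one class and all its strips have size $1$. The \emph{truncation} of $K$ at a state is the matrix $H\in\cM_{\un}$ whose free entries are those of $K$ in $D$ and zero outside $D$.
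\end{definition}

\begin{lemma}\label{basic}
\textup{(a)} Let $B$ and $B'$ be blocks of a state that lie in the same pair of classes, with $B$ preceding $B'$. When a part of $B'$ becomes a box, the corresponding part of $B$ has already been reduced. In particular, a matrix of $\cM_{\un}$ that vanishes on the free entries of $D$ vanishes on $D$.

\textup{(b)} A dependent box or a zero box passes the test and changes neither strips nor links. So the truncation $H$ at any state is canonical.

\textup{(c)} $H$ commutes with $\Delta$. If the next box $\beta$ is free, then it is essential if and only if
\begin{equation}\label{ess}
S\in\varGamma_{\un},\quad [S,H]=0\text{ on }D\qquad\Longrightarrow\qquad [S,H]_\beta=0 .
\end{equation}

\textup{(d)} A canonical matrix is indecomposable if and only if its last state is local.
\end{lemma}

\begin{proof}
(a) Linked strips are subdivided alike, so the part of $B$ is a block that precedes the box. For the second claim, apply this to the initial state.

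(b) This is clear for a zero box. If $\beta$ is dependent, then $[S,K]_\beta=0$ for all $S\in\Lambda_D$ by (a). So $\beta$ admits no additions, and $K_\beta$ is a scalar matrix between linked strips or is zero. By (a), $H$ agrees with $K$ on $D$, and its remaining free boxes are zero.

(c) For $S\in\Delta$, all free entries of $[S,H]\in\cM_{\un}$ vanish, so $[S,H]=0$. Now \eqref{ess} follows from \eqref{alg}.

(d) In the last state, $\Lambda_D$ is the centralizer of $K$ in $\varGamma_{\un}$. If this state is local, then $\Lambda_D$ has no idempotents other than $0$ and $I$, so $K$ is indecomposable. Otherwise $\Delta$ contains a diagonal idempotent other than $0$ and $I$, and it splits $K$.
\end{proof}

A pair $(A,B)$ of $m\times m$ matrices is \emph{canonical} under simultaneous similarity if $\matr AB00$ is canonical for the algebra of all $S\oplus S$, $S\in k^{m\times m}$.

\subsection{Parameters and substitutions}\label{s1.4}

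\begin{definition}
A \emph{parameter} of a canonical matrix is an eigenvalue $a$ of an essential box $u$ between linked strips, taken together with this box. Its \emph{support} consists of the rows and columns of $u$ that belong to $a$, and the corresponding rows and columns of all strips that are linked with those of $u$ when $u$ is reduced. The parameter is \emph{blocked} by a later essential box if that box has a row or a column in the support.
\end{definition}

A support remains a union of classes until its parameter is blocked.

A \emph{marked state} is a state reached just after an essential box, in which we have marked some parameters (possibly none) that are not blocked by any box in $D$. Their supports are pairwise disjoint. In each of these supports, undo the subdivision made by the Weyr matrix, so that the part $X$ of $u$ that belongs to $a$ becomes one block. As in \cite{ser}, we call the resulting strips and blocks \emph{$\star$-strips} and \emph{$\star$-blocks}. Each marked support counts as one \emph{marked $\star$-class}, with Weyr matrix $X$ and eigenvalue $a$. The remaining classes are the unmarked $\star$-classes.

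Let $H$ be the truncation at this state. Its $\star$-blocks between distinct $\star$-classes are zero, and those within an unmarked $\star$-class are scalar. Within a marked $\star$-class, all free $\star$-blocks other than $X$ are scalar, so all $\star$-blocks have the form $\alpha I+\alpha'X$.

A \emph{substitution} chooses a new size for each unmarked $\star$-class. For each marked one, it chooses a new Weyr matrix $X'$ with the same single eigenvalue. Size $0$ is allowed in both cases. Replacing the $\star$-blocks $\alpha I$ and $\alpha I+\alpha'X$ by $\alpha I$ and $\alpha I+\alpha'X'$ of the new sizes, we obtain a matrix $H'\in\cM_{\un'}$.

\begin{lemma}\label{subst}
The reduced part $D$ of a marked state is a union of $\star$-blocks. The matrix $H'$ is canonical, and the algorithm for $H'$ passes through the corresponding state: the same $\star$-blocks are reduced, the unmarked classes are the same, and each marked $\star$-class is divided into the strips and classes of its new Weyr matrix. The essential boxes in $D$ become essential boxes of $H'$, unless they become empty.
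\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_h$ be the essential boxes in $D$. Let $D(\beta_i)$ consist of $\beta_i$, the entries to its left in its rows, and all lower rows. The reduced part just after $\beta_i$ is $D(\beta_1)\cup\dots\cup D(\beta_i)$. The strips through $\beta_i$ avoid the supports of earlier marked parameters, so they are unions of $\star$-strips. This proves the first claim.

Let $\beta_i'$ be the image of $\beta_i$. All free entries of $H'$ outside $\beta_1',\dots,\beta_h'$ are zero. Assume that the states for $H$ and $H'$ correspond after $\beta_{i-1}$ (for $i=1$, at the start). By Lemma \ref{basic}(b), they still correspond when $\beta_i$ and $\beta_i'$ are reached.

Let $\mathcal P$ and $\mathcal Q$ be the classes of the two strips through $\beta_i$ at that moment. By Lemma \ref{basic}(c), condition \eqref{ess} concerns only the blocks of $S$ in $\mathcal P\times\mathcal Q$. The current truncations of $H$ and $H'$ have the same scalar blocks within $\mathcal P$ and within $\mathcal Q$. So \eqref{ess} says that one linear equation in these blocks of $S$ follows from some others, and the coefficients do not depend on the sizes. Hence $\beta_i'$ is essential if it is nonempty.

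Finally, a normal form remains normal if we change the sizes of its strips, keeping linked strips equal. A Weyr matrix also remains normal if we replace the part for one eigenvalue by another Weyr matrix with that eigenvalue. So $\beta_i'$ passes the test and produces the corresponding strips and links.
\end{proof}

\section{Tame and wild matrix problems}\label{s2}

\subsection{Introduction}

Drozd \cite{dro} proved the tame--wild dichotomy by reducing representations of bocses; see also Crawley-Boevey \cite{cra}. Gabriel, Nazarova, Roiter, Sergeichuk and Vossieck \cite{gab} gave it a geometric form in terms of punctured lines. Sergeichuk \cite[Theorem 3.1]{ser} then described the set of canonical matrices itself. Br\"ustle and Sergeichuk \cite{bs} used this description to bound the number of lines.

If the entries of $P(x,y)$ are $a_{ij}+xb_{ij}+yc_{ij}$ and $A,B\in k^{m\times m}$, then $P(A,B)$ denotes the matrix with blocks $a_{ij}I+b_{ij}A+c_{ij}B$. We use the same notation for one variable.

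\begin{theorem}[Sergeichuk]\label{main}
For each linear matrix problem, exactly one of the following holds.
\begin{itemize}
\item[\textup{(I)}] For every step-sequence $\un$, the indecomposable canonical matrices in $\cM_{\un}$ form a finite union of points and straight lines
\[
\{L(J_m(a))\mid a\in k\},\qquad L(x)=[a_{ij}+xb_{ij}],
\]
where $L$ has size $\ul\times\ul$ and $\un=m\ul$. Each such $L$ gives a line of indecomposable canonical matrices for every $m\ge1$. There is an integer $p$, depending only on $L$, such that this line meets the other lines in exactly $p$ points if $m>1$, and in $p$ or $p+1$ points if $m=1$.

\item[\textup{(II)}] There is a matrix $P(x,y)=[a_{ij}+xb_{ij}+yc_{ij}]$ such that $\{P(a,b)\mid a,b\in k\}$ is a plane of indecomposable canonical matrices. For all $m$ and all $A,B\in k^{m\times m}$, the matrix $P(A,B)$ is canonical if and only if the pair $(A,B)$ is canonical under simultaneous similarity.
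\end{itemize}
\end{theorem}

Since $k$ is infinite, finitely many points and lines cannot cover a plane. So (I) and (II) exclude each other. Which of them holds is decided by the following condition:
\begin{equation}\label{fin}
\parbox{25em}{For every $\un$, only finitely many elements of $k$ occur as blocked parameters of canonical matrices in $\cM_{\un}$.}
\end{equation}
We derive (II) from its failure in Section \ref{swild}, and (I) from its validity in Section \ref{stame}.

This plan is that of \cite{ser}, which in turn follows \cite{dro}. From \cite[Sect.~3.3]{ser} we also take the polynomial equations for additions, the Jordan chains of lengths $1,3,5,7,9$, and the use of the five subspace problem, including the second matrix in \eqref{five}. Our count of intersection points follows \cite[Sect.~3.4]{ser}. The simplifications are these.
\begin{itemize}
\item In \cite{ser}, a system of matrix equations is solved by successive elimination, and the tame case needs a separate entrywise computation. We solve no system. One polynomial matrix $F$ and Nakayama's lemma serve both cases, and the wild case needs only one relation between the rows of $F$.
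\item In \cite{ser}, there are three wild cases (two parameters, one parameter, the same parameter twice), each with its own matrix $P$. Here a single construction covers all three, with an easy variant when the rows carry no parameter.
\item In \cite{ser}, the canonicity of $P(A,B)$ is checked box by box inside the large matrix. We transfer the test to a $5\times3$ or $2\times5$ block matrix, and this gives both implications of (II) at once.
\item In \cite[Sect.~3.3.1]{ser}, a point with $\partial d/\partial y\ne0$ is chosen on a curve $d(x,y)=0$. There is no such point on the curve $y^p=x$ in characteristic $p$. Weierstrass division needs no such choice.
\end{itemize}
Zhang and Xu \cite[Sect.~5.1]{zx} shortened Drozd's wild construction for bocses by lowering its dimension. Like \cite{dro,cra,gab}, they obtain families of nonisomorphic representations, whereas Theorem \ref{main} requires the matrices of the family to be canonical. We know of no earlier proof of Theorem \ref{main} other than that in \cite{ser}.

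\subsection{Two lemmas}

Consider a marked state with reduced part $D$ and truncation $H$. Take two $\star$-classes $\cI$ and $\cJ$, possibly equal, at least one of which is marked. Let $X,Y$ be their Weyr matrices and $a,b$ their eigenvalues. For an unmarked $\star$-class we take the zero matrix and the eigenvalue $0$. The space $U$ of matrices having the size of a $\star$-block in $\cI\times\cJ$ is a $k[\lambda,\mu]$-module:
\[
\lambda Z=XZ,\qquad \mu Z=ZY .
\]
The elements $\lambda-a$ and $\mu-b$ act on it nilpotently.

Let $u$ be the first box containing the marked parameter of $\cI$ or of $\cJ$, and let $D_u$ be the reduced part just after $u$. List the free $\star$-blocks of $\cI\times\cJ$ outside $D_u$ as $z_1,\dots,z_s$. Here $z_1,\dots,z_e$ are those in $D$, and $z_{e+1},\dots,z_s$ are taken in the order of blocks.

\begin{lemma}\label{poly}
There is an $s\times g$ matrix $F$ over $k[\lambda,\mu]$, independent of the values of the marked parameters, with the following properties.

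\textup{(a)} The columns $([S,H]_{z_j})_{j=1}^s$ with $S\in\Lambda_{D_u}$ form the space $FU^g$. This remains true, with the same $F$, after any substitution that leaves $\cI$ and $\cJ$ nonempty.

\textup{(b)} The first $e$ rows of $F(a,b)$ are linearly independent. All $s$ rows are linearly independent if and only if no essential box of $H$ after $u$ meets $\cI\times\cJ$.
\end{lemma}

\begin{proof}
(a) Let $\Delta\oplus R$ be the algebra of the state just before $u$. Then $\Lambda_{D_u}=\Delta'\oplus R$, where $\Delta'$ consists of the elements of $\Delta$ whose diagonal block in the class of $u$ commutes with $H_u$. The $\cI\times\cJ$ part of $[S,H]$ depends only on the $\cI\times\cJ$ part of $S$.

The algebra $\Delta'$ contributes nothing. Indeed, if $\cI\ne\cJ$, then its $\cI\times\cJ$ part is zero, because a matrix commuting with $H_u$ does not mix eigenvalues. If $\cI=\cJ$, then this part has equal diagonal $\star$-blocks commuting with $X$, so it commutes with $H$.

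Before $u$, the truncation has only scalar $\star$-blocks within $\cI$ and $\cJ$. So the $\cI\times\cJ$ part of $R$ is given by linear equations on $\star$-blocks whose coefficients depend neither on the sizes nor on the marked parameters. Hence its $\star$-blocks are fixed linear combinations of arbitrary $S_1,\dots,S_g\in U$. The $\star$-blocks of $H$ within $\cI$ and $\cJ$ are fixed linear polynomials in $X$ and $Y$. Therefore $[S,H]_{z_j}=\sum_\nu f_{j\nu}(\lambda,\mu)S_\nu$, and we put $F=[f_{j\nu}]$.

(b) Let $r=e$ or $r=s$, and let $\theta:U^g\to U^r$ be given by the first $r$ rows of $F$. By Nakayama's lemma, $\theta$ is onto if and only if it is onto modulo $(\lambda-a,\mu-b)$. This means that the first $r$ rows of $F(a,b)$ are independent.

The boxes that meet $z_1,\dots,z_r$ are free and meet the support of a marked parameter of $u$. Those in $D$ admit additions, by the definition of a marked state, and all of them are zero in $H$. So it suffices to show that $\theta$ is onto exactly when all these boxes admit additions.

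If a box $\beta$ admits additions, then the possible additions form a nonzero space closed under left and right multiplication by all matrices. So $[S,H]_\beta$ can be made arbitrary while $[S,H]$ vanishes on all earlier boxes. If every box in question admits additions, we can prescribe $[S,H]$ on them one after another, and $\theta$ is onto.

Conversely, let $\theta$ be onto and let $\beta$ be one of these boxes. Choose $S\in\Lambda_{D_u}$, supported in $\cI\times\cJ$, such that $[S,H]$ has exactly one nonzero entry in $z_1,\dots,z_r$ and this entry lies in $\beta$. By Lemma \ref{basic}(a), $[S,H]$ vanishes on all boxes before $\beta$. Since $H_\beta=0$, the box $\beta$ admits additions.
\end{proof}

The second lemma concerns the following matrices with $m\times m$ cells:
\begin{equation}\label{five}
T=\begin{bmatrix}T_1\\T_2\\T_3\\T_4\\T_5\end{bmatrix}
=\begin{bmatrix}I&A&B\\I&I&I\\I&0&0\\0&I&0\\0&0&I\end{bmatrix},
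\qquad
T=[\,T_1\ \cdots\ T_5\,]
=\begin{bmatrix}I&0&I&A&B\\0&I&I&I&I\end{bmatrix}.
\end{equation}
In both of them the blocks $T_i$ have one common strip, and each has one strip of its own.

\begin{lemma}\label{transfer}
Let the algorithm for $K$ reach a state with six classes in which all unreduced free blocks are zero, except for five blocks $T_1,\dots,T_5$. Suppose that these form one of the matrices \eqref{five} as a submatrix of $K$, and that the six strips through them represent the six classes.

For $S\in\Lambda_D$, let $C$ be its diagonal block in the common strip and $C_i$ that in the own strip of $T_i$. Put
\[
\delta_i(S)=C_iT_i-T_iC\qquad\text{or}\qquad\delta_i(S)=CT_i-T_iC_i ,
\]
respectively. Assume that, for all $i$ and all $S\in\Lambda_D$,
\begin{equation}\label{hyp}
\parbox{25em}{$\delta_i(S)-[S,K]_{T_i}$ is a linear combination of blocks of $[S,K]$ that precede $T_i$ and lie in the same pair of classes.}
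\end{equation}
Then $K$ is canonical if and only if the pair $(A,B)$ is canonical. If $m=1$, then $K$ is indecomposable.
\end{lemma}

\begin{proof}
The \emph{model problem} is the problem for $T$ alone, with arbitrary $C_1,\dots,C_5,C$. Formally it is a linear matrix problem for $\matr0T00$, in which the $\delta_i$ form the commutator.

We show that the algorithm treats $T$ inside $K$ exactly as in the model. The boxes of $K$ outside $T$ have no effect, by Lemma \ref{basic}(b). So assume that both runs have reached the same box $\beta\subset T_i$ with the same subdivisions and links. We must show that $\beta$ admits additions in both runs or in neither.

Let $S$ belong to the current algebra for $K$. By \eqref{hyp} and Lemma \ref{basic}(a), the $\delta_j(S)$ agree with $[S,K]$ on the reduced part of $T$ and on $\beta$. So $(C_1,\dots,C_5,C)$ belongs to the current algebra of the model and has the same effect on $\beta$.

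Conversely, an element $(C_1,\dots,C_5,C)$ of the current algebra of the model defines a block diagonal $S\in\Lambda_D$. The free blocks of $[S,K]$ are the $\delta_j(S)$ and zeros. By Lemma \ref{basic}(a), $S$ belongs to the current algebra for $K$, and again the effect on $\beta$ is the same. Both passages preserve the vanishing of the current diagonal blocks, so our claim follows.

It remains to run the model. In the first matrix, the boxes $[0\ 0\ I]$, $[0\ I]$ and $I$ of the three lowest strips start in the first column, so they admit no additions. They are in normal form. Once these strips are reduced, $C=C_3\oplus C_4\oplus C_5$ and $R=0$. Each of the next four cells $I$ lies between two strips that are not yet linked.

In the second matrix, the first box $T_1$ is in normal form, and it leaves only additions of lower rows to upper rows. The four lower cells $I$ receive no additions and lie between unlinked strips. The upper zero cell of $T_2$ then makes $R=0$, and the upper cell $I$ of $T_3$ lies between unlinked strips.

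In both cases we arrive at a state with one class of strips of size $m$ and with $R=0$, in which only $[A\ B]$ is unreduced. From here on the run is the test for the pair $(A,B)$. For $m=1$ this state is local and the test is passed.
\end{proof}

\subsection{Proof of Theorem \ref{main} for wild problems}\label{swild}

Assume that \eqref{fin} fails for some $\un$.

\begin{step}[a family of marked states]
Say that two canonical matrices have the same \emph{shape} if they have the same boxes, the same boxes are essential, and the free entries differ only in the values of parameters. There are finitely many shapes in $\cM_{\un}$. So there is an infinite family of one shape in which some blocked parameter takes pairwise distinct values. Passing to an infinite subfamily, we may assume that each parameter either is constant or takes pairwise distinct values. In the latter case we call it \emph{moving}.

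Let $z$ be the first box that blocks a moving parameter. Take the state just after the preceding essential box, and mark all its moving parameters. The box $z$ lies in $\cI\times\cJ$ for some $\star$-classes $\cI$ and $\cJ$, at least one of which is marked. It is also an essential box of the truncation $H$.

Lemma \ref{poly} gives one matrix $F$ for the whole family. The pairs $(a,b)$ of the members form an infinite set $\Omega\subset k^2$. At each point of $\Omega$, the rows $F_1,\dots,F_e$ of $F$ are independent and the rows $F_1,\dots,F_s$ are dependent.
\end{step}

\begin{step}[one relation]
Let $V$ be an irreducible component of positive dimension of the Zariski closure of $\Omega$. Then $\Omega\cap V$ is dense in $V$. So $F_1,\dots,F_s$ are dependent over the function field of $V$, while $F_1,\dots,F_e$ are not. Clearing denominators, we get polynomials $c_1,\dots,c_w$ with $w>e$ such that $c_1F_1+\dots+c_wF_w$ vanishes on $V$ and $c_w$ does not.

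Fix a member of the family with $(a,b)\in V$ and $c_w(a,b)\ne0$, and put $\xi=\lambda-a$, $\eta=\mu-b$. If $V$ is a curve, let $d(\xi,\eta)$ be its irreducible equation. If $V$ is the plane, let $d=\eta$. Dividing by $c_w$ in the ring $k[[\xi,\eta]]$, which acts on $U$, we may assume that
\begin{equation}\label{rel}
c_1F_1+\dots+c_{w-1}F_{w-1}+F_w\equiv0\pmod d .
\end{equation}

Make any substitution that deletes all $\star$-classes except $\cI$ and $\cJ$, and keep the notation $H,D,X,Y,U$. Let $K\in\cM_{\un'}$ have the same free $\star$-blocks as $H$, except for a matrix $Z\in U$ at $z_w$. Since $z_w$ is outside $D$, the algorithm for $K$ passes through the state described in Lemma \ref{subst}.

Let $S\in\Lambda_D$. By Lemma \ref{poly}(a) and \eqref{rel}, we have $\sum_jc_j[S,H]_{z_j}\in dU$, and the terms with $j\le e$ are zero. The matrix $K-H$ vanishes on all $\star$-blocks preceding $z_w$, and $S$ is upper triangular with respect to the $\star$-strips. Therefore
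\begin{equation}\label{key}
[S,K]_{z_w}+\sum_{e<j<w}c_j[S,K]_{z_j}\equiv S'Z-ZS''\pmod{dU}.
\end{equation}
Here $S'$ and $S''$ are the diagonal $\star$-blocks of $S$ in the strips through $z_w$. They commute with $X$ and $Y$, respectively.
\end{step}

We now choose the substitution and $Z$ so that \eqref{key} implies \eqref{hyp}. Let $W_m$ be a Weyr matrix with one eigenvalue that has $m$ chains of each of the lengths $1,3,5,7,9$. Its \emph{$i$th middle strip} is the strip of level $i$ and length $2i-1$. The five middle strips occur in the order $i=1,\dots,5$ and lie in five different classes. By \eqref{weyr},
\begin{equation}\label{mid}
\parbox{25em}{a matrix commuting with $W_m$ has zero blocks between distinct middle strips.}
\end{equation}

\begin{step}[$\cI$ is marked]
In this case $\lambda$ is not constant on $V$, so $d(0,\eta)$ has finite order $\varepsilon\ge1$. By Weierstrass division \cite[Ch.~IV, Theorem 9.1]{lang}, the $k[[\xi]]$-module $k[[\xi,\eta]]/(d)$ is free with basis $1,\eta,\dots,\eta^{\varepsilon-1}$. Let $\pi:k[[\xi,\eta]]\to k[[\xi]]$ take the coefficient of $1$, and put $p_j=\pi(\eta^j)$.

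Put $q=10\varepsilon$ if $\cJ$ is marked. If $\cJ$ is unmarked, then $d=\eta$ and we put $q=1$. In both cases
\begin{equation}\label{pj}
p_0=1,\qquad p_j\in(\xi)\ \text{ for }j\ge1,\qquad p_j\in(\xi^9)\ \text{ for }j\ge q .
\end{equation}
The second property holds because $d(0,0)=0$. The third holds because $\eta^\varepsilon\in(\xi,d)$, and it is trivial for $d=\eta$.

Substitute $X=W_m$, and let $Y$ have $3m$ chains of length $q$. For unmarked $\cJ$, this just means that its strips get size $3m$.

If $\cI=\cJ$, substitute the one Weyr matrix that has all these chains. From then on, take in each $\star$-block only the corner whose rows belong to $X$ and whose columns belong to $Y$. These corners form a direct summand of the module of $\star$-blocks, and we denote it by $U$. For $Z$ in this corner, \eqref{key} remains valid, with $S'$ and $S''$ replaced by their parts that belong to $X$ and to $Y$. Since $q$ is even here, the state has six classes, just as it does for $\cI\ne\cJ$.

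Divide $N\in U$ into the vertical strips $N_0,\dots,N_{q-1}$ of $Y$. Multiplication by $\eta$ shifts these strips to the right. Multiplication by $\xi$ moves each row one level up its chain, and $\xi^9U=0$. Define
\[
\varphi_i(N)=\text{the $i$th middle horizontal strip of }\ \sum_{j=0}^{q-1}p_j(\xi)N_j .
\]
This map has two properties.
\begin{itemize}
\item[(i)] $\varphi_i(dU)=0$. Indeed, if $N_j$ is the only nonzero strip of $N$, then the sum for $dN$ equals $\pi(d\eta^j)N_j=0$. The terms shifted beyond the last strip are immaterial, by the last property in \eqref{pj}.
\item[(ii)] $\varphi_i(N)$ is the block of $N_0$ in the $i$th middle strip, plus a linear combination of blocks of $N$ in lower strips of the same chains. This follows from the first two properties in \eqref{pj}.
\end{itemize}

Take the first matrix $T$ in \eqref{five}. Let $Z_0$ have $T_i$ in its $i$th middle strip for $i=1,\dots,5$, and let all other blocks of $Z$ be zero. Apply $\varphi_i$ to \eqref{key}; by (i) we get an equality.

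On the right, $\varphi_i(S'Z)=C_iT_i$ by \eqref{mid}. Also $\varphi_i(ZS'')=T_iC$ by (ii), because $ZS''$ is zero outside the middle horizontal strips. So the right side is $\delta_i(S)$.

On the left, the first term gives $[S,K]_{T_i}$ plus blocks from lower strips. The term with $z_j$ gives blocks of $[S,K]_{z_j}$ from the $i$th middle strip or from lower strips of the same chains. Since $z_j$ precedes $z_w$, these blocks precede $T_i$. All the blocks involved lie in the same pair of classes as $T_i$. This proves \eqref{hyp}.
\end{step}

\begin{step}[$\cI$ is unmarked]
Now $V$ is the line $\lambda=0$, so $d=\xi$ and $dU=0$. Give the strips of $\cI$ size $2m$, and substitute $Y=W_m$. Take the second matrix $T$ in \eqref{five}, put $T_i$ in the $i$th middle vertical strip of $Z$, and let the rest of $Z$ be zero.

Take the $i$th middle vertical strip of both sides of \eqref{key}. By \eqref{mid}, the right side gives $CT_i-T_iC_i$. The left side gives $[S,K]_{T_i}$ plus a combination of blocks of $[S,K]_{z_j}$, $e<j<w$, that belong to the chains of length $2i-1$. These blocks precede $T_i$, because the $\star$-strips of $\cI$ are not subdivided. So \eqref{hyp} holds again.
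\end{step}

In either case, let $P(x,y)$ be the matrix $K$ constructed for $m=1$, $A=x$, $B=y$. Its entries are polynomials of degree at most $1$, and $x$ and $y$ are among them, so its values fill a plane. For arbitrary $m$, the matrix $K$ is $P(A,B)$. Now Lemma \ref{transfer} gives (II).

\subsection{Proof of Theorem \ref{main} for tame problems}\label{stame}

Assume that \eqref{fin} holds. We use the following observation.
\begin{equation}\label{obs}
\parbox{25em}{If there is only one class just after an essential box $u$, then all parameters of earlier boxes are blocked.}
\end{equation}
Indeed, the support of an unblocked one would be a union of classes that misses the rows of $u$.

\medskip\noindent\emph{The lines.}
Suppose that the algorithm for a matrix of $\cM_{\ul}$ reaches a local state whose next box $u$ is essential. Let $L(x)$ be obtained from the truncation at this state by putting $x$ in the free entry $u$ and adjusting the dependent entries. By \eqref{fin}, \eqref{obs} and the finiteness of the number of shapes, there are finitely many such $L$ for each $\ul$.

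Apply Lemma \ref{subst} to $L(0)$ just after $u$, with no marks and with strips of size $m$. The box $u$ becomes an essential $m\times m$ box, and we may put $J_m(a)$ in it. By Lemma \ref{basic}(b,d), the matrix $L(J_m(a))$ is canonical and indecomposable for all $m$ and $a$. So each $\cM_{\un}$ contains finitely many lines of this kind.

\medskip\noindent\emph{The remaining points.}
Let $K\in\cM_{\un}$ be canonical and indecomposable. If it has no essential box, then $K=0$. Otherwise let $u$ be its last essential box. The state just after $u$ is local. By \eqref{fin} and \eqref{obs}, there are finitely many possibilities for the part of $K$ reduced before $u$.

If $u$ lies between unlinked strips, this leaves finitely many $K$. If $u$ lies between linked strips, then there was already only one class before $u$, and $K_u=J_m(a)$ for some $m$ and $a$. Replace $K_u$ by zero and apply Lemma \ref{subst} with strips of size $1$. We obtain a matrix $L$ as above with $K=L(J_m(a))$.

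Thus the indecomposable canonical matrices of $\cM_{\un}$ form finitely many points and lines. Since $k$ is infinite, this set contains no other lines.

\medskip\noindent\emph{Intersections.}
Fix $L$, with its box $u$. Mark the parameter $a$ of $L(J_m(a))$ just after $u$, and apply Lemma \ref{poly} to the only $\star$-class. The matrix $F$ is the same for all $m$, and $a$ is blocked if and only if the rows of $F(a,a)$ are dependent. So the set of blocked values $a$ does not depend on $m$. By \eqref{fin} it is finite; let $p$ be its size.

If $a$ is blocked by a box $u'$, then the state before $u'$ is local. Varying the entry $u'$ gives a second line through $L(J_m(a))$.

Conversely, let $L(J_m(a))$ lie on a second line, whose box is $u'$. Both $u$ and $u'$ are essential boxes of this matrix, and $u'\ne u$ since the lines differ. If $u'$ comes after $u$, then $a$ is blocked. If $u'$ comes before $u$, then all free boxes after $u'$ are zero. Hence $J_m(a)=0$, that is, $m=1$ and $a=0$.

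So the line has $p$ points of intersection if $m>1$, and $p$ or $p+1$ if $m=1$. This gives (I) and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{bel} G. R. Belitski\u\i, Normal forms in matrix spaces, \emph{Integral Equations Operator Theory} 38 (2000) 251--283.

\bibitem{bs} T. Br\"ustle, V. V. Sergeichuk, Estimate of the number of one-parameter families of modules over a tame algebra, \emph{Linear Algebra Appl.} 365 (2003) 115--133; arXiv:0709.2469.

\bibitem{cra} W. W. Crawley-Boevey, On tame algebras and bocses, \emph{Proc. London Math. Soc.} (3) 56 (1988) 451--483.

\bibitem{dro} Yu. A. Drozd, Tame and wild matrix problems, in: \emph{Representation Theory II}, Lecture Notes in Math. 832, Springer, 1980, 242--258.

\bibitem{gab} P. Gabriel, L. A. Nazarova, A. V. Roiter, V. V. Sergeichuk, D. Vossieck, Tame and wild subspace problems, \emph{Ukrainian Math. J.} 45 (1993) 335--372.

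\bibitem{lang} S. Lang, \emph{Algebra}, revised 3rd ed., Springer, 2002.

\bibitem{ser} V. V. Sergeichuk, Canonical matrices for linear matrix problems, \emph{Linear Algebra Appl.} 317 (2000) 53--102; arXiv:0709.2485.

\bibitem{zx} Y. Zhang, Y. Xu, Tameness and homogeneity, arXiv:math/0505630.

\end{thebibliography}

\end{document}
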